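\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pr}{pr}

\title{Berezin--Toeplitz operators, a single random section,\\ and recovery below the Planck scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_k$ be a Berezin--Toeplitz operator on a compact K\"ahler manifold of dimension $n$, with a real symbol $f$ vanishing transversally, and let $s_k$ be a Gaussian holomorphic section. Ancona and Le Floch asked what the zeros of $T_ks_k$ reveal about $f$, and detected $f^{-1}(0)$ by averaging over many samples in balls of radius $k^{-1/2}$. We show that the zeros of one sample determine $f$, up to a scalar, with error $k^{-n/2+\eta}$, and determine $f^{-1}(0)$ with error $k^{-(n+1)/2+\eta}$, for every $\eta>0$. Both exponents are optimal. For $n\geq2$ and symbols of class $\CC^\beta$ with $\beta\geq(n+3)^2$, the best possible error on the zero set has exact order $k^{-(n+1)\beta/(2\beta+2n-1)}$. This accuracy depends on the classical dynamics: it cannot be improved near a harmonic oscillator, but it can near every symbol whose periodic orbits have measure zero in $f^{-1}(0)$.
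\end{abstract}

\section{Introduction}

This paper deals with an inverse problem raised by Ancona and Le Floch \cite{AL}. A quantum observable is applied to a random state, and we are shown the zeros of the resulting state. How much can we learn about the underlying classical observable? Unlike in the inverse spectral problems which descend from \cite{Kac}, no eigenvalue is given.

It was proved in \cite{AL} that the mean number of zeros in a ball of radius $k^{-1/2}$, the Planck scale, behaves differently according to whether the symbol vanishes at the center or not. Averaging over many samples therefore reveals the zero set of the symbol. This leaves three questions. Can one recover the symbol itself? How many samples are needed? Is the Planck scale the limit of resolution?

We show that one sample is enough to recover the symbol up to a scalar, and we determine the limit of resolution. In every dimension it lies far below the Planck scale.

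\subsection{Framework}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$, and let $(L,h)\to M$ be a Hermitian holomorphic line bundle with curvature $-i\omega$. We equip $H^0(M,L^k)$ with its $L^2$ product, and set
\[ \hbar=k^{-1},\qquad N=\dim H^0(M,L^k)\asymp k^n,\qquad d=2n-1. \]

\paragraph{Berezin--Toeplitz operators.} Let $\Pi_k$ be the orthogonal projector onto $H^0(M,L^k)$, and let $T_k(f)=\Pi_kf\Pi_k$. A general Berezin--Toeplitz operator has the form $T_k(f_k)+S_k$, where $f_k\sim f_0+k^{-1}f_1+\cdots$ in $\CC^\infty$ and $\|S_k\|=O(k^{-\infty})$. We only consider real symbols, and write $\Sigma_f=f^{-1}(0)$. For an integer $\beta$ and $\Lambda\geq1$, let
\[ \F_{\beta,\Lambda}=\left\{f\in\CC^\beta(M,\R)\ :\ \|f\|_{\CC^\beta}\leq\Lambda,\quad |f|+|\dd f|\geq\Lambda^{-1},\quad \Sigma_f\neq\emptyset\right\}. \]

\paragraph{Random sections and estimators.} Let $s_k$ be the standard complex Gaussian vector of $H^0(M,L^k)$, as in \cite{SZ}. We observe the zero divisor $Z_{T_ks_k}$. An \emph{estimator} is a measurable function of this divisor. Multiplying $T_k$ by a non-zero constant does not change the divisor, so a symbol can at best be recovered up to a scalar.

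Since \cite{AL}, Drewitz, Liu and Marinescu \cite{DLM} have proved equidistribution, large deviation estimates and a central limit theorem for these zeros, as well as a law of large numbers for the mass of $T_ks_k$, whose limit density is proportional to $f^2$. A parallel problem is studied in time-frequency analysis. There Romero and Speckbacher \cite{RS} recover an indicator symbol from logarithmically many samples, up to a neighborhood of its boundary whose width corresponds to the Planck scale, and Halvdansson \cite{Hal} treats more general symbols by averaging over samples. We know of no earlier result on this problem which locates the zero set below the Planck scale, or which gives a matching lower bound.

\subsection{Main results}

\subsubsection{Recovery from one divisor}

We denote the Hausdorff distance by $d_H$.

\begin{thm}\label{thm:main}
Let $\eta>0$. There exist estimators $\hat f_k$ with values in $\CC^2(M,\R)$, depending only on $(M,L,h)$ and $\eta$, with the following property. Let $f_k$ be real functions converging in $\CC^\infty$ to a function which vanishes transversally on a non-empty set, and let $T_k=T_k(f_k)+O(k^{-\infty})$. Then almost surely, for $k$ large enough, $\hat f_k=\hat f_k(Z_{T_ks_k})$ satisfies
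\[ \inf_{\kappa\in\R}\|\kappa\hat f_k-f_k\|_\infty\leq k^{-\frac n2+\eta},\qquad d_H(\Sigma_{\hat f_k},\Sigma_{f_k})\leq k^{-\frac{n+1}2+\eta}. \]
\end{thm}

The next theorem shows that neither exponent can be improved.

\begin{thm}\label{thm:opt}
There exist $c>0$ and $f_*\in\CC^\infty(M,\R)$, vanishing transversally on a non-empty set, with the following property. For every sequence of estimators $\hat f_k$, there are real functions $f_k\to f_*$ in $\CC^\infty$ such that, for $T_k=T_k(f_k)$ and $k$ large enough,
\[ \mathbb P\left(d_H(\Sigma_{\hat f_k},\Sigma_{f_k})\geq ck^{-\frac{n+1}2}\right)\geq\frac13. \]
The same holds for the event $\inf_\kappa\|\kappa\hat f_k-f_k\|_\infty\geq ck^{-n/2}$, with a possibly different sequence $f_k$.
\end{thm}

Thus the zero set is known more precisely than the symbol, by a factor $k^{-1/2}$. On the Riemann sphere the resolution is $k^{-1+\eta}$. For $n\geq2$ it is finer than $k^{-1}$, so the zeros also see the subprincipal symbol. Indeed, the zero set of $f_0+k^{-1}f_1+\cdots$ lies at signed distance $-k^{-1}f_1/|\dd f_0|+O(k^{-2})$ from $\Sigma_{f_0}$, and comparing the estimates at $k$ and $2k$ recovers $f_1/|\dd f_0|$ on $\Sigma_{f_0}$. Any other regular level $\lambda$ is treated by considering $T_k-\lambda$.

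\subsubsection{The exact rate in finite regularity}

In finite regularity we can remove the loss $k^\eta$. For a measurable set $\Omega\subset M$, define the error
\[ \ell(\Omega,f)=\min_\pm\Vol\big(\Omega\,\triangle\,\{\pm f>0\}\big). \]
For a class $\mathcal G$ of symbols, the minimax error is
\[ \mathcal R_k(\mathcal G)=\inf_{\hat\Omega}\ \sup_{f\in\mathcal G}\ \E\left[\ell\big(\hat\Omega(Z_{T_k(f)s_k}),f\big)\right], \]
where the infimum runs over all set-valued estimators.

\begin{thm}\label{thm:rate}
Let $n\geq2$ and $\beta\geq(n+3)^2$, and let $\Lambda$ be large enough. There exist $c,C>0$ such that, for $k$ large enough,
\[ c\,r_k\leq\mathcal R_k(\F_{\beta,\Lambda})\leq C\,r_k,\qquad r_k=k^{-\frac{(n+1)\beta}{2\beta+2n-1}}. \]
\end{thm}

\subsubsection{The role of the Hamiltonian flow}

Under the same assumptions, the difficulty of the problem near $f\in\F_{\beta,\Lambda}$ is measured by
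\[ \mathcal K(f)=\lim_{\rho\to0}\ \limsup_{k\to+\infty}\ r_k^{-1}\,\mathcal R_k\big(\{g\in\F_{\beta,\Lambda}:\|g-f\|_{\CC^2}\leq\rho\}\big). \]

\begin{thm}\label{thm:dyn}
If the periodic points of the Hamiltonian flow of $f$ have measure zero in $\Sigma_f$, then $\mathcal K(f)=0$. On the other hand, there is a symbol $f_*$, whose flow on $\Sigma_{f_*}$ is periodic, such that $\mathcal K(f_*)>0$.
\end{thm}

This is a counterpart, for random zeros, of the role of periodic orbits in the remainder of Weyl's law \cite{DG}.

Let us explain the exponent $(n+1)/2$. About $k^{n-1}$ eigenvalues of $T_k$ lie within $O(\hbar)$ of zero. Adding $\delta$ to the symbol changes the variances of the corresponding coordinates of $T_ks_k$ by a relative amount $k\delta$, which is detectable when $k^{n-1}(k\delta)^2\gg1$. That a singularity of a likelihood can be located unusually well is a classical phenomenon \cite{IH}. The difficulty here is that a general perturbation does not commute with $T_k$, and that the law of $T_ks_k$ only involves $T_k^2$. A perturbation which couples each eigenvalue $\lambda$ to $-\lambda$ is invisible to first order. The key step, Proposition \ref{prop:stab}, rules this out by showing that a real symbol raises the energy as often as it lowers it.

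\begin{oss}
Our estimator minimizes a likelihood over a large finite set, and we make no claim about its computational cost. We have not optimized the threshold $(n+3)^2$. The exact rate in $\CC^\beta$ for $n=1$, or for small $\beta$, is not determined here.
\end{oss}

\subsubsection*{Organization of the paper}
Section \ref{sec:back} gathers the background. In Section \ref{sec:weyl} we prove spectral estimates at scale $\hbar$, and in Section \ref{sec:stab} the stability estimate. In Section \ref{sec:est} we construct the estimator and prove the upper bounds. The lower bounds are proved in Section \ref{sec:low}. Appendix \ref{app} contains the proof of Lemma \ref{lem:clt}.

\section{Background}\label{sec:back}

Throughout the paper $\beta\geq(n+3)^2$ and $\F=\F_{\beta,\Lambda}$. Constants $c,C$ depend only on $(M,L,h)$, $\beta$ and $\Lambda$ unless we say otherwise. All estimates hold for $k$ large enough, uniformly on $\F$. We write $|a|_j$ for the $\CC^j$ norm on $M$, $|a|_{j,\Sigma}$ for the $\CC^j$ norm of the restriction to $\Sigma$, and $T(a)=T_k(a)$.

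\subsection{Symbols}

Let $f\in\F$, $\Sigma=\Sigma_f$ and $c_0=1/(2\Lambda)$. The flow of $\nabla f/|\nabla f|^2$ gives a diffeomorphism
\[ (\pr,f):\{|f|\leq c_0\}\to\Sigma\times[-c_0,c_0], \]
which is bounded in $\CC^{\beta-1}$ together with its inverse. Fix a cutoff $\chi:\R\to[0,1]$, supported in $(-c_0,c_0)$ and equal to $1$ on $[-c_0/2,c_0/2]$. We decompose any real function $w\in\CC^\beta$ as
\begin{equation}\label{eq:dec}
w=b+fa,\qquad b=\chi(f)\,w\circ\pr .
\end{equation}

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item If $w$ vanishes on $\Sigma$, then $|w/f|_j\leq C|w|_{j+1}$ for $j\leq2$. In \eqref{eq:dec} we have $|b|_0\leq|w|_{0,\Sigma}$, $|b|_3\leq C|w|_{3,\Sigma}$ and $|a|_1\leq C|w|_2$.
\item If $|w|_\beta$ is bounded, then for $j\leq3$,
\[ |w|_j\leq C\|w\|_{L^2(M)}^{\frac{\beta-j}{\beta+n}},\qquad |w|_{j,\Sigma}\leq C\|w\|_{L^2(\Sigma)}^{\frac{2\beta-2j}{2\beta+d}}. \]
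\item If $|w|_1$ is small enough, then $d_H(\Sigma_{f+w},\Sigma)\leq C|w|_{0,\Sigma}$ and $\ell(\{f+w>0\},f)\leq C\|w\|_{L^1(\Sigma)}$.
\item For $\delta,\rho\in(0,1)$, there is a set $\mathcal N\subset\F$ with $\log\#\mathcal N\leq C(\delta^{-d/\beta}+\rho^{-2n/(\beta-2)})$ such that every $f\in\F$ admits $g\in\mathcal N$ with $d_H(\Sigma_f,\Sigma_g)\leq\delta$ and $|f-g|_2\leq\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point is Hadamard's lemma in the coordinates $(\pr,f)$. By the implicit function theorem, there is a fixed finite family of coordinate boxes such that each $\Sigma_f$ is a union of graphs, over the bases of some of these boxes, of functions bounded in $\CC^\beta$. The second point is then the Gagliardo--Nirenberg inequality, in dimensions $2n$ and $d$.

For the third point, $f+w$ does not vanish outside $\{|f|\leq c_0\}$. On the fiber $\pr^{-1}(x)$ it is increasing, and its only zero satisfies $|f|\leq2|w(x)|$.

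Finally, the unit ball of $\CC^\beta$ in $p$ variables is covered by $\exp(C\rho^{-p/(\beta-j)})$ balls of radius $\rho$ for the $\CC^j$ norm \cite{KT}. Apply this to the graphs with $(p,j)=(d,0)$, and to $f$ with $(p,j)=(2n,2)$. Then choose one element of $\F$ in each non-empty cell of the resulting partition.
\end{proof}

\subsection{Berezin--Toeplitz operators}

We have $\|T(a)\|\leq|a|_0$, and
\begin{align}
\|T(a)T(b)-T(ab)\|&\leq C\hbar|a|_1|b|_1,\label{eq:prod}\\
\big\|[T(a),T(b)]-i\hbar T(\{a,b\})\big\|&\leq C\hbar^2|a|_3|b|_3.\label{eq:comm}
\end{align}
The first inequality follows from $T(ab)-T(a)T(b)=\Pi_ka(1-\Pi_k)b\Pi_k$ and the Kodaira--H\"ormander estimate $\|(1-\Pi_k)u\|^2\leq C\hbar\|\bar\partial u\|^2$. The second is due to Charles and Polterovich \cite[Theorem 1.1]{CP}, and fixes our sign for the Poisson bracket.

Let $A=T(f)$ and $U_t=e^{iktA}$, and let $\phi_t$ be the flow of the vector field $\{f,\cdot\}$. Differentiating $U_s^*T(a\circ\phi_{t-s})U_s$ in $s$ and using \eqref{eq:comm}, we get Egorov's theorem:
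\begin{equation}\label{eq:egorov}
\|U_t^*T(a)U_t-T(a\circ\phi_t)\|\leq C_{t_1}\hbar|a|_3\qquad(|t|\leq t_1).
\end{equation}

\paragraph{Coherent states.} Let $e_x$ be the unit vector proportional to $\Pi_k(\cdot,x)$. For every operator $Y$,
\begin{equation}\label{eq:trace}
\tr(YT(a))=\int_Ma(x)\langle Ye_x,e_x\rangle\,\Pi_k(x,x)\,\dd x,\qquad \Pi_k(x,x)\asymp N.
\end{equation}
In particular $\|Y\|_\HS^2\geq cN\int_M|\langle Ye_x,e_x\rangle|^2\dd x$. By \cite{MM2},
\begin{equation}\label{eq:decay}
|\Pi_k(x,y)|\leq Ck^ne^{-c\sqrt k\dist(x,y)}.
\end{equation}
Together with \eqref{eq:prod}, this shows that if $q(x)=0$, then
\begin{equation}\label{eq:coh}
\|T(q)e_x\|\leq C\hbar^{1/2}|q|_1,\qquad\|T(q)^2e_x\|\leq C\hbar|q|_1^2.
\end{equation}

\subsection{Gaussian measures}

For a positive definite operator $X$, let $p_X$ be the complex Gaussian density with covariance $X$. If the eigenvalues of $X^{-1}Y$ are $1+\xi_j$, then
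\begin{gather}
D(X,Y):=-\log\int\sqrt{p_Xp_Y}=\sum_j\log\frac{1+\xi_j/2}{\sqrt{1+\xi_j}},\label{eq:D}\\
\int\frac{p_X^2}{p_Y}=\prod_j\Big(1+\frac{\xi_j^2}{1+2\xi_j}\Big),\qquad\int p_Y\log\frac{p_Y}{p_X}=\sum_j\big(\xi_j-\log(1+\xi_j)\big).\label{eq:div}
\end{gather}
The formula for $\int p_X^2/p_Y$ requires $\xi_j>-1/2$. When the $1+\xi_j$ stay in a compact subset of $(0,+\infty)$, we have $D(X,Y)\asymp\sum\xi_j^2$. For $\tau>0$ we set
\[ D_\tau(f,g)=D\big(T(f)^2+\tau^2,\ T(g)^2+\tau^2\big). \]
This is non-increasing in $\tau$. Indeed, increasing $\tau$ convolves both densities with the same Gaussian, which increases $\int\sqrt{p_Xp_Y}$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:G}
Let $w=g-f$, $A=T(f)$, $V=T(w)$ and $R=(A+i\tau)^{-1}$. The numbers $\xi_j$ associated with $D_\tau(f,g)$ are the eigenvalues of
\[ G=R(AV+VA+V^2)R^*. \]
We have $\|G\|_\bullet\leq(2+\|VR^*\|)\|VR^*\|_\bullet$ for both the operator and the Hilbert--Schmidt norms, and
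\begin{align*}
\|VR^*\|&\leq\tau^{-1}|w|_{0,\Sigma}+C(1+\hbar/\tau)|w|_2,\\
\|VR^*\|_\HS&\leq\big(|w|_{0,\Sigma}+C\hbar|w|_2\big)\|R\|_\HS+C\sqrt N|w|_2.
\end{align*}
\end{lemma}

\begin{proof}
We have $(A^2+\tau^2)^{-1}=R^*R$, $R((A+V)^2+\tau^2)R^*=1+G$ and $\|AR^*\|\leq1$. Moreover, $V=T(b)+T(a)A+O(\hbar|a|_1)$ by \eqref{eq:dec} and \eqref{eq:prod}. We conclude with Lemma \ref{lem:geom}(1).
\end{proof}

\section{Spectral estimates at scale $\hbar$}\label{sec:weyl}

In this section we show that a spectral window of length comparable to $\hbar$ sees every part of $\Sigma_f$. For a fixed smooth symbol, pointwise Weyl laws at this scale are known \cite{BPU,ZZ2}. We need bounds which are uniform on $\F$, so we give a direct argument. We keep the notation $A=T(f)$, and write $P_I$ for the spectral projector of $A$ on an interval $I$.

\begin{lemma}\label{lem:overlap}
There is $t_0>0$ such that $|\langle U_te_x,e_x\rangle|\leq C(1+kt^2)^{-1}$ whenever $|f(x)|\leq c_0$ and $|t|\leq t_0$. Moreover, if $|t|\leq t_1$ and $\dist(\phi_t(x),x)\geq\rho$, then $|\langle U_te_x,e_x\rangle|\leq C_{t_1,\rho}\hbar$.
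\end{lemma}

\begin{proof}
Let $q$ be real, with $q(x)=0$ and $|q|_3$ bounded. Set $Q=T(q)$ and $y=q(\phi_t(x))$. By \eqref{eq:egorov}, $U_t^*(Q-y)U_t=T(q\circ\phi_t-y)+O(\hbar)$. So \eqref{eq:coh} gives
\[ \|Q^je_x\|+\|(Q-y)^jU_te_x\|\leq C\hbar^{j/2},\qquad j=1,2. \]
Writing $y=Q-(Q-y)$, we obtain
\[ y^2\langle U_te_x,e_x\rangle=\langle U_te_x,Q^2e_x\rangle-2\langle(Q-y)U_te_x,Qe_x\rangle+\langle(Q-y)^2U_te_x,e_x\rangle=O(\hbar). \]
For the first claim, choose $q$ with $\{f,q\}(x)=1$, so that $|y|\geq|t|/2$ for small $t$. For the second, choose $q$ equal to $1$ outside the ball of radius $\rho$ around $x$.
\end{proof}

The next lemma is a uniform version of the central limit theorem of Zelditch and Zhou \cite{ZZ1}. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:clt}
Let $Y_x=\sqrt k\,(A-f(x))$. For every $r\in\R$, the difference $\langle e^{irY_x}e_x,e_x\rangle-e^{-r^2|\dd f(x)|^2/4}$ tends to $0$, uniformly in $f\in\F$ and $x\in M$.
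\end{lemma}

\begin{prop}\label{prop:weyl}
There is $K_0>0$ such that, for every interval $I\subset[-c_0/4,c_0/4]$ with $|I|\geq K_0\hbar$, and for $w,b$ as in \eqref{eq:dec},
\begin{equation}\label{eq:weyl}
\tr P_I\leq CN|I|,\qquad\tr\big(P_IT(b^2)\big)\geq cN|I|\,\|w\|^2_{L^2(\Sigma)}.
\end{equation}
Consequently, $\|(A+i\hbar)^{-1}\|_\HS^2\leq CN/\hbar$.
\end{prop}

\begin{proof}
Let $\psi$ be a real Schwartz function with $\psi(0)\neq0$, $|\psi|\leq1$ and $\operatorname{supp}\hat\psi\subset[-t_0/2,t_0/2]$. For $K_0$ large, the function $\psi_-(\lambda)=(1-4\lambda^2/K_0^2)\psi(\lambda)^2$ has positive integral. It lies below the indicator function of $(-K_0/2,K_0/2)$. Let $\psi_+$ be a Schwartz function above the indicator function of $[-K_0/2,K_0/2]$, for instance a multiple of a dilate of $\psi^2$. Both $\hat\psi_\pm$ can be taken with support in $[-t_0,t_0]$.

It is enough to treat an interval $I$ of length $K_0\hbar$. Let $E$ be its center. Fourier inversion gives
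\begin{equation}\label{eq:fourier}
\langle\psi_\pm(k(A-E))e_x,e_x\rangle=\frac{\sqrt\hbar}{2\pi}\int\hat\psi_\pm(r\sqrt\hbar)\,e^{ir\sqrt k(f(x)-E)}\langle e^{irY_x}e_x,e_x\rangle\,\dd r.
\end{equation}
When $|f(x)|\leq c_0$, the integrand is bounded by $C/(1+r^2)$ by Lemma \ref{lem:overlap}. By Lemma \ref{lem:clt} and dominated convergence, \eqref{eq:fourier} equals
\[ \sqrt\hbar\left(\hat\psi_\pm(0)\,\varphi_x\big(\sqrt k(f(x)-E)\big)+o(1)\right), \]
where $\varphi_x$ is the centered Gaussian density of variance $|\dd f(x)|^2/2$. Hence
\begin{equation}\label{eq:point}
\langle P_Ie_x,e_x\rangle\leq C\sqrt\hbar\ \text{ if }|f(x)|\leq c_0,\qquad\langle P_Ie_x,e_x\rangle\geq c\sqrt\hbar\ \text{ if }|f(x)-E|\leq\sqrt\hbar.
\end{equation}
On the layer $\{|f-E|\leq\sqrt\hbar\}$ we have $b=w\circ\pr$. So \eqref{eq:trace} gives the lower bound in \eqref{eq:weyl}.

Now let $v$ be a unit eigenvector with eigenvalue $\lambda\in I$. By \eqref{eq:prod},
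\[ \int_M(f-\lambda)^2|v|^2=\langle T((f-\lambda)^2)v,v\rangle\leq C\hbar. \]
So at least half of the mass of $v$ lies in a layer $\mathcal S=\{|f-E|\leq C'\sqrt\hbar\}$. By \eqref{eq:trace} and \eqref{eq:point},
\[ \tr P_I\leq2\tr(P_IT(1_{\mathcal S}))\leq CN\sqrt\hbar\,\Vol(\mathcal S)\leq CN\hbar. \]
The last claim follows by summing over consecutive intervals.
\end{proof}

When there are few periodic orbits, the windows can be made shorter.

\begin{prop}\label{prop:aper}
Let $f_\circ\in\F$ be a symbol whose periodic points have measure zero in $\Sigma_{f_\circ}$, and let $C_0,\Theta\geq1$. There are $\rho,c_\Theta>0$ with the following property. Let $f\in\F$ satisfy $|f/\kappa-f_\circ|_2\leq\rho$ for some $\kappa\in[C_0^{-1},C_0]$. Then there is a set $\Gamma\subset\Sigma_f$, of area at most $2/\Theta$, such that \eqref{eq:weyl} holds for all intervals $I\subset[-c_\Theta,c_\Theta]$ with $|I|\geq K_0\hbar/\Theta$, with $\Sigma\setminus\Gamma$ in place of $\Sigma$. Moreover, $\|(A+i\hbar/\Theta)^{-1}\|^2_\HS\leq CN\Theta/\hbar$. The constants $c,C,K_0$ do not depend on $\Theta$.
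\end{prop}

\begin{proof}
The points of $\Sigma_{f_\circ}$ having a period in $[t_0/C_0,C_0\Theta t_0]$ form a compact set of area zero. Choose open neighborhoods $O\Subset O'$ of this set in $M$ such that $\Sigma_{f_\circ}\cap\overline{O'}$ has area at most $1/\Theta$. Put $\Gamma=\Sigma_f\cap O'$.

If $\rho$ and $c_\Theta$ are small enough, then $\Gamma$ has area at most $2/\Theta$, and every $x$ with $|f(x)|\leq2c_\Theta$ and $\pr(x)\notin\Gamma$ lies outside $O$. By compactness, after decreasing $\rho$ and $c_\Theta$, these points satisfy $\dist(\phi_t(x),x)\geq\rho'>0$ for $t_0\leq|t|\leq\Theta t_0$.

For such a point, we repeat the previous proof with
\[ \psi_\pm(\Theta k(A-E))=\frac1{2\pi\Theta}\int\hat\psi_\pm(t/\Theta)\,e^{ikt(A-E)}\,\dd t. \]
The times $|t|\geq t_0$ contribute $O_\Theta(\hbar)$ by Lemma \ref{lem:overlap}. So \eqref{eq:point} holds for $|I|=K_0\hbar/\Theta$, with $\sqrt\hbar/\Theta$ in place of $\sqrt\hbar$ in both bounds. At the remaining points we keep the upper bound $C\sqrt\hbar$. These points fill a part of $\mathcal S$ of volume at most $C\sqrt\hbar/\Theta$, so the conclusions follow as before.
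\end{proof}

\section{The stability estimate}\label{sec:stab}

The goal of this section is to show that two symbols whose random states are hard to distinguish must be close, and must be much closer still on the zero set. Set
\[ \theta=\frac{\beta-3}{\beta+n}. \]

\begin{prop}\label{prop:stab}
Let $f,g\in\F$ satisfy $D_\hbar(f,g)\leq m$, where $1\leq m\leq Ck^{n/2}$. Up to replacing $g$ with $-g$, the difference $w=g-f$ satisfies
\begin{equation}\label{eq:coarse}
|w|_2\leq C(m/N)^{\theta/2}.
\end{equation}
Moreover, with $\Sigma=\Sigma_f$ and $\tau_0=\max(\hbar,|w|_{0,\Sigma})$,
\begin{equation}\label{eq:fine}
\|w\|_{L^2(\Sigma)}\leq C\left(\sqrt{\tau_0m/N}+\sqrt\hbar\,|w|_{3,\Sigma}+\tau_0|w|_2\right).
\end{equation}
\end{prop}

\begin{proof}[Proof of \eqref{eq:coarse}]
We have $D_1(f,g)\leq m$. The two covariances in $D_1$ are bounded above and below, so $\|T(f)^2-T(g)^2\|_\HS^2\leq Cm$. The operator $T(f)^2-T(g)^2$ is half the anticommutator of $T(f-g)$ and $T(f+g)$. By \eqref{eq:prod} and \eqref{eq:coh}, its expectation in $e_x$ is
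\[ f(x)^2-g(x)^2+O\big(\sqrt\hbar\,|f-g|_1|f+g|_1\big). \]
Thus $y=\|f^2-g^2\|_{L^2(M)}$ satisfies
\begin{equation}\label{eq:y}
y\leq C\sqrt{m/N}+C\sqrt\hbar\,|f-g|_1|f+g|_1.
\end{equation}
In particular $y\to0$.

If two functions vanish transversally and have the same square, then at each point their $1$-jets agree up to a unique sign. This sign is constant because $M$ is connected. Since $\F$ is relatively compact in $\CC^{\beta-1}$, we may therefore choose the sign of $g$ so that $|w|_1=o(1)$. Then $f+g\in\F_{\beta,2\Lambda}$ and $w=(g^2-f^2)/(f+g)$. By Lemma \ref{lem:geom},
\[ |w|_2\leq C|g^2-f^2|_3\leq Cy^\theta. \]
Inserting this in \eqref{eq:y} gives $y\leq C\sqrt{m/N}+C\hbar^{(\beta+n)/(2n+6)}$. The last term is $O(k^{-n/2})$ because $\beta+n\geq n(n+3)$. Hence $y\leq C\sqrt{m/N}$, which proves \eqref{eq:coarse}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:fine}]
Let $\tau=K\tau_0$, where $K\geq2K_0$ is a large constant. Note that $\tau\to0$ by \eqref{eq:coarse}. We use the notation of Lemma \ref{lem:G}, and set $c_1=1/13$. That lemma gives $\|VR^*\|\leq1/K+o(1)$, so we can fix $K$ such that
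\[ \|VR^*\|\leq c_1/2. \]
Then $\|G\|\leq1/2$, and therefore
\begin{equation}\label{eq:Gsmall}
\|G\|_\HS^2\leq CD_\tau(f,g)\leq Cm.
\end{equation}
We now bound $\|G\|_\HS$ from below using the window $I=[3\tau/4,5\tau/4]$. Write $P=P_I$ and $W=T(b)$, with $b$ as in \eqref{eq:dec}.

We claim that for $\lambda\in I$ and $\mu\in\R$,
\begin{equation}\label{eq:sine}
c_1^2\left(1+2\sin\frac{\pi(\mu-\lambda)}{4\tau}\right)\leq\frac{(\lambda+\mu)^2}{\mu^2+\tau^2}\leq9.
\end{equation}
The upper bound is clear. If $|\mu+\tau|\leq\tau/2$, the angle lies in $[-11\pi/16,-5\pi/16]$, so the left-hand side is negative. Otherwise $|\lambda+\mu|\geq|\mu+\tau|/2$ and $\mu^2+\tau^2\leq13(\mu+\tau)^2$, so the middle term is at least $1/52>3c_1^2$. This proves the claim.

Let $W_{ij}$ be the matrix of $W$ in an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_i$. Put $t=\pi/(4\tau)\leq k$ and $W_t=e^{itA}We^{-itA}$. Then
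\[ \sum_{\lambda_i\in I}\sum_j|W_{ij}|^2\sin\big(t(\lambda_j-\lambda_i)\big)=\operatorname{Im}\tr(PWW_t)=\frac1{2i}\tr\big(P[W,W_t]\big). \]
By \eqref{eq:egorov} and \eqref{eq:prod}, $\|[W,W_t]\|\leq C\hbar|b|_3^2$. So the lower bound in \eqref{eq:sine} yields
\begin{align}
\|P(AW+WA)R^*\|_\HS^2&=\sum_{\lambda_i\in I}\sum_j|W_{ij}|^2\frac{(\lambda_i+\lambda_j)^2}{\lambda_j^2+\tau^2}\notag\\
&\geq c_1^2\|PW\|_\HS^2-C\hbar|b|_3^2\tr P.\label{eq:key}
\end{align}

Next we replace $W$ with $V$. Since $V-W=AT(a)+O(\hbar|a|_1)$, we have
\[ \|P(V-W)\|_\HS\leq C(\tau+\hbar)|w|_2\sqrt{\tr P}. \]
By the upper bound in \eqref{eq:sine}, this replacement changes the Hilbert--Schmidt norm of $P(AW+WA)R^*$ by at most $3\|P(V-W)\|_\HS$. The quadratic term satisfies $\|PV^2R^*\|_\HS\leq\frac{c_1}2\|PV\|_\HS$. Since $|\lambda+i\tau|\leq2\tau$ on $I$, we conclude from \eqref{eq:key} that
\begin{align*}
2\tau\|G\|_\HS&\geq\|P(AV+VA+V^2)R^*\|_\HS\\
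&\geq\frac{c_1}2\|PW\|_\HS-C\sqrt{\tr P}\left(\sqrt\hbar\,|b|_3+(\tau+\hbar)|w|_2\right).
\end{align*}

Finally, \eqref{eq:prod} and Proposition \ref{prop:weyl} give $\tr P\leq CN\tau$ and
\[ \|PW\|_\HS^2\geq\tr(PT(b^2))-C\hbar|b|_1^2\tr P\geq cN\tau\|w\|^2_{L^2(\Sigma)}-CN\tau\hbar|b|_1^2. \]
We combine the last two displays with \eqref{eq:Gsmall} and divide by $\sqrt{N\tau}$. This gives \eqref{eq:fine}.
\end{proof}

\section{Recovery from the zeros of a random section}\label{sec:est}

In this section we prove Theorem \ref{thm:main} and the upper bounds in Theorems \ref{thm:rate} and \ref{thm:dyn}. The passage from an entropy bound to an estimator follows the method of Le Cam and Birg\'e \cite{LC,Bir}.

\subsection{The estimator}

For $f\in\F$ we have $\|T(f)\|\leq\Lambda$, and $\tr T(f)^2\asymp N$ by \eqref{eq:trace} and \eqref{eq:coh}. By Gaussian concentration, there is $C_0$ such that, outside an event of probability $Ce^{-cN}$,
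\begin{equation}\label{eq:norm}
\|s_k\|\leq2\sqrt N,\qquad 2/C_0\leq\sqrt N/\|T(f)s_k\|\leq C_0/2.
\end{equation}
Let $\F'=\F_{\beta,C_0\Lambda}$. From now on, the results of the previous sections are applied to this class.

Fix $\Theta\geq1$ and $\epsilon=\hbar/\Theta$, and let $\delta=o(\hbar)$. Let $\mathcal N\subset\F'$ be given by Lemma \ref{lem:geom}(4) with $\rho=\delta/\sqrt\epsilon$. Put
\begin{equation}\label{eq:m}
m=\frac{N\delta^2}\epsilon+\delta^{-d/\beta}+\Big(\frac\delta{\sqrt\epsilon}\Big)^{-2n/(\beta-2)}.
\end{equation}
Then $\log\#\mathcal N\leq Cm$ and $m\geq k^{d/\beta}$. For a symbol $g$ and a section $u$, define
\[ X_g=T(g)^2+\epsilon^2,\qquad\mathcal L(g,u)=\log\det X_g+\langle X_g^{-1}u,u\rangle+\epsilon^2\tr X_g^{-1}. \]

The divisor $Z_{T_ks_k}$ determines $T_ks_k$ up to a scalar, because $M$ is compact and connected. So it determines $\tilde u=\sqrt N\,T_ks_k/\|T_ks_k\|$ up to a phase, on which $\mathcal L$ does not depend. We define
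\[ \hat f=\text{the first minimizer of }\mathcal L(\cdot,\tilde u)\text{ in }\mathcal N, \]
for some fixed ordering of $\mathcal N$.

\begin{prop}\label{prop:est}
Let $f\in\F$ and $T_k=T(f)+S_k$ with $\|S_k\|\leq k^{-2n-4}$. Assume that
\begin{equation}\label{eq:HS}
\|(T(\kappa f)+i\epsilon)^{-1}\|_\HS^2\leq CN/\epsilon\qquad\text{for all }\kappa\in[C_0^{-1},C_0].
\end{equation}
Then, with probability at least $1-e^{-k^c}$, there is $\kappa\in[C_0^{-1},C_0]$ such that $D_\epsilon(\kappa f,\hat f)\leq C'm$. The constant $C'$ depends on the constant in \eqref{eq:HS}, but not otherwise on $\Theta$.
\end{prop}

By Proposition \ref{prop:weyl}, assumption \eqref{eq:HS} always holds when $\Theta=1$.

\begin{proof}
First fix $\kappa$, and let $g_0=\kappa f$ and $u=T(g_0)s_k$. Let $s'$ be an independent copy of $s_k$, and write $p_g=p_{X_g}$. The vector $v=u+\epsilon s'$ has density $p_{g_0}$, and
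\[ \mathcal L(g,u)=\E[-\log p_g(v)\mid u]-N\log\pi. \]
By Jensen's inequality, for every $g$,
\begin{equation}\label{eq:jensen}
\E\,e^{\frac12(\mathcal L(g_0,u)-\mathcal L(g,u))}\leq e^{-D_\epsilon(g_0,g)},\qquad\E\,e^{\mathcal L(g,u)-\mathcal L(g_0,u)}\leq\int\frac{p_{g_0}^2}{p_g}.
\end{equation}

Choose $g'\in\mathcal N$ approximating $g_0$ as in Lemma \ref{lem:geom}(4). The difference $w=g'-g_0$ satisfies $|w|_{0,\Sigma}\leq C\delta$ and $|w|_2\leq\delta/\sqrt\epsilon$. By Lemma \ref{lem:G} and \eqref{eq:HS}, the corresponding operator $G$ has $\|G\|=o(1)$ and $\|G\|_\HS^2\leq Cm$. So $\int p_{g_0}^2/p_{g'}\leq e^{Cm}$ by \eqref{eq:div}.

We apply Markov's inequality to \eqref{eq:jensen} and take a union bound over $\mathcal N$. Outside an event of probability $2e^{-m}$, we get
\[ \mathcal L(g',u)\leq\mathcal L(g_0,u)+Cm,\qquad\mathcal L(g,u)\geq\mathcal L(g_0,u)+2D_\epsilon(g_0,g)-Cm\quad\text{for all }g\in\mathcal N. \]
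Thus every $g$ which minimizes $\mathcal L(\cdot,u)$ on $\mathcal N$ up to an additive error $1$ satisfies $D_\epsilon(g_0,g)\leq Cm$.

Now let $\kappa$ run over a grid of mesh $k^{-2n-4}$ in $[C_0^{-1},C_0]$. This multiplies the exceptional probability by a power of $k$. On the event \eqref{eq:norm}, some $\kappa$ in the grid satisfies $\|\tilde u-T(\kappa f)s_k\|\leq Ck^{-2n-4}\sqrt N$. Since $\|X_g^{-1}\|\leq\epsilon^{-2}$, replacing $\tilde u$ with $T(\kappa f)s_k$ changes every $\mathcal L(g,\cdot)$ by $o(1)$. Hence the previous conclusion applies to $\hat f$.
\end{proof}

\subsection{Proofs of the upper bounds}

In the following proofs we work on the event of Proposition \ref{prop:est}. We apply Proposition \ref{prop:stab} to $\kappa f$ and $\hat f$, and write $w=\pm\hat f-\kappa f$ and $\sigma=\|w\|_{L^2(\Sigma)}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First fix $\beta$ large and $\Lambda$, and let $f\in\F$. Take $\Theta=1$ and $\delta=k^{-n-1}$. Then $m=k^{O(1/\beta)}$, where here and below the implied constants in the exponents depend only on $n$. By \eqref{eq:coarse},
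\[ |w|_2\leq k^{-n/2+O(1/\beta)}. \]

Assume that $\sigma\geq k^{-(n+1)/2}$. Then $|w|_{3,\Sigma}\leq\sigma k^{O(1/\beta)}$ by Lemma \ref{lem:geom}(2), and \eqref{eq:fine} becomes
\[ \sigma\leq k^{O(1/\beta)}\left(k^{-(n+1)/2}+\sqrt\sigma\,k^{-n/2}+\sigma k^{-1/2}\right). \]
Since $n\geq(n+1)/2$, we obtain $\sigma\leq k^{-(n+1)/2+O(1/\beta)}$ in all cases. By Lemma \ref{lem:geom}(2) and (3), a bound of the same form holds for $d_H(\Sigma_{\hat f},\Sigma_f)$.

We choose $\beta$ so that these losses are smaller than $\eta$. For each integer $\Lambda$, we have obtained an estimator and a rank $k_\Lambda$ such that, for $k\geq k_\Lambda$, both inequalities of the theorem hold with probability at least $1-k^{-2}$, uniformly on $\F_{\beta,\Lambda}$. We may take $k_\Lambda$ strictly increasing. For $k_\Lambda\leq k<k_{\Lambda+1}$, let $\hat f_k$ be the estimator associated with $\Lambda$. The symbols $f_k$ of the statement eventually lie in a fixed class $\F_{\beta,\Lambda}$, so the Borel--Cantelli lemma ends the proof.
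\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:rate}]
Write $r_k=k^{-\gamma}$, where
\[ \gamma=\frac{n+1}2(1-\alpha),\qquad\alpha=\frac d{2\beta+d}<\frac1{10}. \]
We will use the inequalities
\begin{equation}\label{eq:exp}
\begin{gathered}
\gamma(1-\alpha)>1,\qquad\Big(\gamma-\frac12\Big)\frac{2n}{\beta-2}<\frac{\gamma d}\beta,\\
\Big(\gamma-\frac12\Big)(1-\theta)<\frac12,\qquad\gamma\,\frac{6+d}{2\beta+d}<\frac12.
\end{gathered}
\end{equation}
The first follows from $n\geq2$ and $\alpha<1/10$. Since $\gamma<(n+1)/2$, the other three follow from $\beta\geq4n+10$, $\beta\geq n^2+2n$ and $\beta\geq n^2+3n+3$ respectively. All of these hold for $\beta\geq(n+3)^2$.

Take $\Theta=1$ and $\delta=r_k$, which is $o(\hbar)$. The first two terms of \eqref{eq:m} are comparable, and the third is negligible by the second inequality in \eqref{eq:exp}. So $m\asymp N\delta^2/\hbar$, and $m\leq k^{n/2}$. By \eqref{eq:coarse} and the third inequality, $\hbar|w|_2=o(\delta)$.

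Assume that $\sigma\geq\delta$. Lemma \ref{lem:geom}(2), with the first and fourth inequalities in \eqref{eq:exp}, gives
\[ |w|_{0,\Sigma}\leq C\sigma\delta^{-\alpha}=o(\hbar\sigma/\delta),\qquad\sqrt\hbar\,|w|_{3,\Sigma}=o(\sigma). \]
So \eqref{eq:fine} reads $\sigma\leq C\delta+o(\sigma)$. Hence $\sigma\leq C\delta$ in all cases. By Lemma \ref{lem:geom}(3), the estimator $\hat\Omega=\{\hat f>0\}$ has error at most $Cr_k$. The exceptional event contributes $O(e^{-k^c})$ to the expectation.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:dyn}]
Let $f_\circ$ be the aperiodic symbol, fix $\Theta\geq1$, and let $f\in\F$ lie in the neighborhood of $f_\circ$ given by Proposition \ref{prop:aper}. Take
\[ \epsilon=\hbar/\Theta,\qquad\delta=\Theta^{-\beta/(2\beta+d)}r_k. \]
Then $m\asymp N\delta^2/\epsilon$, and \eqref{eq:HS} holds by Proposition \ref{prop:aper}. In this proof the constants $C$ do not depend on $\Theta$.

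Since $D_\hbar\leq D_\epsilon$, the previous argument gives
\[ \sigma\leq C\sqrt{\hbar m/N}\leq C\sqrt\Theta\,\delta. \]
As before, it follows that $|w|_{0,\Sigma}=o(\hbar)$ and $\sqrt\hbar\,|w|_{3,\Sigma}+\hbar|w|_2=o(\delta)$.

We now repeat the proof of \eqref{eq:fine} with $\tau=2K_0\epsilon$, assuming $K_0\geq1$, and with Proposition \ref{prop:aper} in place of Proposition \ref{prop:weyl}. Lemma \ref{lem:G} gives $\|VR^*\|=o(1)$. Egorov's theorem is now needed up to time $\Theta$, which only affects the constant in front of $\sqrt\hbar\,|w|_{3,\Sigma}$. We obtain
\[ \|w\|_{L^2(\Sigma\setminus\Gamma)}\leq C\sqrt{\epsilon m/N}+o(\delta)\leq C\delta. \]
On the exceptional set, $\|w\|_{L^1(\Gamma)}\leq\sqrt{2/\Theta}\,\sigma\leq C\delta$. Therefore $\ell(\hat\Omega,f)\leq C\delta$, and
\[ \mathcal K(f_\circ)\leq C\Theta^{-\beta/(2\beta+d)}. \]
We conclude by letting $\Theta\to+\infty$.
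\end{proof}

\section{Lower bounds}\label{sec:low}

The hardest symbols are those whose operators have no very small eigenvalue. We first construct such symbols on an arbitrary $M$, and then prove the remaining statements.

\subsection{A symbol with a spectral gap}

Periodic flows are known to produce clusters of eigenvalues \cite{DG,Wei}. For a small harmonic oscillator, the usual ladder operators give a short proof of what we need.

\begin{lemma}\label{lem:gap}
There are smooth real functions $g_k\to f_*$ in $\CC^\infty$ such that $f_*$ vanishes transversally, its flow on $\Sigma_{f_*}\neq\emptyset$ is periodic, and for $k$ large enough,
\[ \|T(g_k)^{-1}\|\leq5k,\qquad\|T(g_k)^{-1}\|_\HS^2\leq Ck^{n+1}. \]
\end{lemma}

\begin{proof}
Fix $x_0\in M$. By Darboux's theorem, there are smooth complex functions $\zeta_1,\dots,\zeta_n$ on $M$ which form coordinates centered at $x_0$, and which satisfy $i\{\zeta_j,\bar\zeta_l\}=\delta_{jl}$ and $\{\zeta_j,\zeta_l\}=0$ near $x_0$. Add a smooth function $\zeta_0$, vanishing near $x_0$, such that $F=\sum_{j=0}^n|\zeta_j|^2$ is positive away from $x_0$. Choose $E_1>0$ so small that the above relations hold, and $\zeta_0=0$, on a neighborhood of $\{F\leq2E_1\}$. On this set $i\{F,\zeta_j\}=-\zeta_j$ for $j\geq1$.

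Let $\mathsf a_j=T(\zeta_j)$ and $H=\sum_{j=0}^n\mathsf a_j^*\mathsf a_j\geq0$. Since Berezin--Toeplitz operators form an algebra \cite{BMS,Cha}, we have $H=T(F+\hbar F_1)+O(\hbar^2)$ for some smooth real function $F_1$.

Let $v$ be a unit eigenvector of $H$ with eigenvalue $\lambda\in[\hbar/8,E_1]$. If a fixed smooth function $q$ vanishes on $\{F\leq2E_1\}$, then by \eqref{eq:prod},
\[ T(q)v=T\big(q/(F-\lambda)\big)(H-\lambda)v+O(\hbar)=O(\hbar). \]
Taking $q=\zeta_0$, we see that $\|\mathsf a_jv\|^2\geq\lambda/(2n)$ for some $j\geq1$. Taking $q=i\{F,\zeta_j\}+\zeta_j$ and using \eqref{eq:comm}, we get $(H-\lambda+\hbar)\mathsf a_jv=O(\hbar^2)$. So $H$ has an eigenvalue $\lambda'$ with
\begin{equation}\label{eq:ladder}
|\lambda'-(\lambda-\hbar)|\leq C\hbar^2\lambda^{-1/2}.
\end{equation}

Let $E\in(0,E_1/2)$ and $l=\lfloor kE\rfloor$. Suppose that $H$ has an eigenvalue within $\hbar/4$ of $(l+\frac12)\hbar$, and apply \eqref{eq:ladder} repeatedly. As long as the successive eigenvalues stay within $3\hbar/8$ of $(i+\frac12)\hbar$, for $i=l,l-1,\dots,0$, the accumulated error is at most
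\[ C\hbar^{3/2}\sum_{i=0}^l\big(i+\tfrac18\big)^{-1/2}\leq C'\hbar\big(\sqrt E+\sqrt\hbar\big). \]
If $E$ is fixed small enough, this is less than $\hbar/8$ for large $k$. So the process can be continued for $l+1$ steps, and it produces a negative eigenvalue of $H$. This is impossible.

We now take $f_*=F-E$ and $g_k=F+\hbar F_1-(l+\frac12)\hbar$. We have shown that $T(g_k)$ has no eigenvalue in $[-\hbar/5,\hbar/5]$. The Hilbert--Schmidt bound then follows from Proposition \ref{prop:weyl}.
\end{proof}

\subsection{Proofs of the lower bounds}

Let $A=T(g_k)$, and let $V$ be self-adjoint with $\|VA^{-1}\|\leq1/10$. We have
\[ A^{-1}(A+V)^2A^{-1}=(1+VA^{-1})^*(1+VA^{-1}). \]
By \eqref{eq:div}, the relative entropy of the law of $(A+V)s_k$ with respect to that of $As_k$ satisfies
\begin{equation}\label{eq:KL}
\mathrm{KL}\leq C\|VA^{-1}\|_\HS^2.
\end{equation}
The divisor is a function of the section, so the same bound holds for the laws of the divisors. Below, $\vartheta>0$ is a small constant.

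\begin{proof}[Proof of Theorem \ref{thm:opt}]
We compare $g_k$ with each of the symbols
\[ g_k'=g_k+\vartheta k^{-(n+1)/2},\qquad g_k''=g_k+\vartheta k^{-n/2}f_*g_k. \]
The operator $T(f_*g_k)A^{-1}=T(f_*)+O(\hbar)A^{-1}$ is bounded. So in both cases Lemma \ref{lem:gap} gives $\|VA^{-1}\|+\|VA^{-1}\|_\HS\leq C\vartheta$. For $\vartheta$ small, \eqref{eq:KL} and Pinsker's inequality show that the two laws are at total variation distance at most $1/3$. Thus any test between the two symbols fails with probability at least $1/3$ for one of them.

On the other hand, $d_H(\Sigma_{g_k},\Sigma_{g_k'})\geq c\vartheta k^{-(n+1)/2}$. Moreover, since $f_*$ and $f_*^2$ are linearly independent, $g_k''$ is at uniform distance at least $c\vartheta k^{-n/2}$ from the line $\R g_k$. So no value of $\hat f_k$ can approximate both symbols of a pair within a small multiple of the corresponding distance. For each $k$, we let $f_k$ be a symbol of the pair for which the estimator fails with probability at least $1/3$.
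\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:rate} and \ref{thm:dyn}]
Let $\delta=r_k$ and $\varrho=\delta^{1/\beta}$. Choose $J\asymp\varrho^{-d}$ disjoint balls of radius $\varrho$ centered on $\Sigma_{g_k}$. In each of them, choose a function $0\leq\psi_j\leq1$, supported in the ball and equal to $1$ on the concentric ball of radius $\varrho/2$, with $|\psi_j|_i\leq C\varrho^{-i}$ for $i\leq\beta$. For $z\in\{0,1\}^J$, set
\[ f_z=g_k+\vartheta\delta\sum_jz_j\psi_j. \]
For $\Lambda$ large enough, all these functions belong to $\F_{\beta,\Lambda}$. They converge to $f_*$ in $\CC^2$, uniformly in $z$.

Since $\delta=o(\hbar)$, we can apply \eqref{eq:KL} to $V=T(f_z-g_k)$. This gives
\[ \mathrm{KL}\leq C\vartheta^2\delta^2k^{n+1}\leq C\vartheta^2J. \]
Changing one coordinate of $z$ changes the set $\{f_z>0\}$ inside the corresponding ball, by a volume at least $c\vartheta\delta\varrho^d$. By the Varshamov--Gilbert lemma, there are at least $2^{J/8}$ words, including $0$, any two of which differ in at least $J/8$ places. The corresponding sets are at mutual distance at least $c\vartheta\delta$ for the error $\ell$.

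For $\vartheta$ small, the relative entropies are at most one tenth of the logarithm of the number of words. By Fano's method \cite[Theorem 2.5]{Tsy}, every estimator then has error at least $c\vartheta\delta$, with probability bounded below, for one of these symbols. This proves the lower bound in Theorem \ref{thm:rate}, and also that $\mathcal K(f_*)>0$.
\end{proof}

\begin{oss}
The gain in Theorem \ref{thm:dyn} has a limit, whatever the dynamics. Let $f$ be smooth and $A=T(f)$. For $\vartheta$ small, the laws of $As_k$ and $(A+\vartheta k^{-n/2}A^2)s_k$ have relative entropy $O(\vartheta^2)$. The symbol of $A^2$ is $f^2-\frac\hbar2|\dd f|^2+O(\hbar^2)$, so the zero sets of the two symbols are at distance of order $\vartheta k^{-(n+2)/2}$. Thus, near a given smooth symbol, the exponent of resolution cannot exceed $(n+2)/2$. We do not know its value for a generic symbol when $n\geq2$.
\end{oss}

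\appendix

\section{Appendix: a proof of Lemma \ref{lem:clt}}\label{app}

It is enough to consider sequences $k\to+\infty$, $f_k\in\F$ and $x_k\to x$, such that $\dd f_k(x_k)$ converges to a covector $\xi$. Put $q_k=\sqrt k\,(f_k-f_k(x_k))$. The $j$-th moment of $Y_{x_k}$ in the state $e_{x_k}$ is
\[ \frac1{\Pi_k(x_k,x_k)}\int_{M^j}\Pi_k(x_k,y_1)\,q_k(y_1)\,\Pi_k(y_1,y_2)\cdots q_k(y_j)\,\Pi_k(y_j,x_k)\,\dd y. \]
By \eqref{eq:decay}, we may restrict the integral to a coordinate ball around $x_k$. In normal coordinates, set $y_i=v_i/\sqrt k$. Then $q_k(y_i)$ is bounded by $C|v_i|$ and converges to $\xi(v_i)$. The rescaled Bergman kernel converges to the Bargmann kernel, uniformly in the base point \cite[Chapter 4]{MM}, and \eqref{eq:decay} provides an integrable majorant.

Hence the moment converges to the $j$-th moment, in the vacuum state, of the Toeplitz operator with linear symbol $\xi$ on the Bargmann space. This operator is $|\xi|(\mathsf a+\mathsf a^*)/\sqrt2$, where $\mathsf a$ is an annihilation operator with $[\mathsf a,\mathsf a^*]=1$. Its law in the vacuum is the centered Gaussian of variance $|\xi|^2/2$. This law is determined by its moments, so the characteristic functions converge. \qed

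\begin{thebibliography}{99}
\bibitem{AL} M. Ancona and Y. Le Floch. Berezin--Toeplitz operators, Kodaira maps, and random sections. arXiv:2206.15112.
\bibitem{Bir} L. Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65 (1983).
\bibitem{BMS} M. Bordemann, E. Meinrenken and M. Schlichenmaier. Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits. \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{BPU} D. Borthwick, T. Paul and A. Uribe. Semiclassical spectral estimates for Toeplitz operators. \emph{Ann. Inst. Fourier} 48 (1998).
\bibitem{Cha} L. Charles. Berezin--Toeplitz operators, a semi-classical approach. \emph{Comm. Math. Phys.} 239 (2003).
\bibitem{CP} L. Charles and L. Polterovich. Sharp correspondence principle and quantum measurements. \emph{Algebra i Analiz} 29 (2017); arXiv:1510.02450.
\bibitem{DLM} A. Drewitz, B. Liu and G. Marinescu. Toeplitz operators and zeros of square-integrable random holomorphic sections. arXiv:2404.15983.
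\bibitem{DG} J. J. Duistermaat and V. Guillemin. The spectrum of positive elliptic operators and periodic bicharacteristics. \emph{Invent. Math.} 29 (1975).
\bibitem{Hal} S. Halvdansson. Five ways to recover the symbol of a non-binary localization operator. arXiv:2301.11618.
\bibitem{IH} I. A. Ibragimov and R. Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.
\bibitem{Kac} M. Kac. Can one hear the shape of a drum? \emph{Amer. Math. Monthly} 73 (1966).
\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk} 14 (1959).
\bibitem{LC} L. Le Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1 (1973).
\bibitem{MM} X. Ma and G. Marinescu. \emph{Holomorphic Morse Inequalities and Bergman Kernels}. Birkh\"auser, 2007.
\bibitem{MM2} X. Ma and G. Marinescu. Exponential estimate for the asymptotics of Bergman kernels. \emph{Math. Ann.} 362 (2015).
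\bibitem{RS} J. L. Romero and M. Speckbacher. Estimation of binary time-frequency masks from ambient noise. arXiv:2205.10205.
\bibitem{SZ} B. Shiffman and S. Zelditch. Distribution of zeros of random and quantum chaotic sections of positive line bundles. \emph{Comm. Math. Phys.} 200 (1999).
\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{Wei} A. Weinstein. Asymptotics of eigenvalue clusters for the Laplacian plus a potential. \emph{Duke Math. J.} 44 (1977).
\bibitem{ZZ1} S. Zelditch and P. Zhou. Central limit theorem for spectral partial Bergman kernels. arXiv:1708.09267.
\bibitem{ZZ2} S. Zelditch and P. Zhou. Pointwise Weyl laws for partial Bergman kernels. arXiv:1805.05203.
\end{thebibliography}

\end{document}
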